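\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\we}{\wedge}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Sec}{\operatorname{Sec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Poisson pencils on projective varieties and Hilbert schemes of rational elliptic surfaces}
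\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to birational equivalence, even-dimensional projective varieties with a bihamiltonian structure in general position, such that the associated integrable system is algebraically integrable and has no isotrivial factor. They are exactly the finite quotients of products of non-isotrivial rational elliptic surfaces. In the smooth case one gets products of Hilbert schemes of points and of their explicit covers coming from torsion sections. As an application, we bound by $10$ the dimension of an irreducible linear space of compatible Poisson brackets of this type on any projective manifold. We also show that algebraic integrability is not automatic: $\P^2\times\P^2$ carries ten compatible brackets whose Liouville varieties are surfaces of general type.
\end{abstract}

\maketitle

\section{Introduction}

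Throughout the paper the ground field is $\C$.

A {\it Poisson pencil}, or a bihamiltonian structure, on a normal variety $X$ is a family of Poisson bivectors $\pi_t=\pi_0-t\pi_\infty$, regular on the smooth locus of $X$. We call a pencil {\it generic} if $\dim X=2n$, $\pi_\infty^n\neq 0$, and the {\it eigenvalues} $\la_1,\ldots,\la_n$, defined by
$$\pi_t^n=(\la_1-t)\cdots(\la_n-t)\,\pi_\infty^n,$$
are algebraically independent. The eigenvalues of a generic pencil form an integrable system, and the components of their general common level sets are called {\it Liouville varieties}. The pencil is {\it algebraically integrable} if a general Liouville variety is birational to an abelian variety (the {\it Liouville torus}), on which the Hamiltonian vector fields of the eigenvalues are translation invariant. This holds automatically if $X$ is smooth and projective and there is no point at which all $\pi_t$ are degenerate. We say that the Liouville tori {\it have no isotrivial factor} if no fixed abelian variety of positive dimension is an isogeny factor of all of them.

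The basic example is a rational elliptic surface $\la:S\to\P^1$ (relatively minimal, with a section). It has a $2$-form $\tau$ without zeros and with a simple pole along the fiber $\la=\infty$, and $\pi_t=(\la-t)\tau^{-1}$ is a pencil. We regard $\tau$ as a part of the data. Products of such surfaces get pencils by summation, and so do the Hilbert schemes $S^{[m]}$ (see \cite{Bott}). For a finite group $T$ of translations of $S$ by torsion sections, set
$$S^{(m)}_T:=S^m/(T^m_0\rtimes{\mathfrak S}_m), \ \text{ where } \ T^m_0=\{(a_1,\ldots,a_m)\in T^m \ |\ a_1+\ldots+a_m=0\}.$$
For $T=0$ this variety is birational to $S^{[m]}$. If all fibers of $S$ are irreducible then $T=0$ is the only possibility (see \cite{OS}).

\medskip

\noindent
{\bf Theorem A}. {\it Let $X$ be a normal projective variety of dimension $2n$ with a generic algebraically integrable Poisson pencil, whose Liouville tori have no isotrivial factor.

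\noindent
(i) There exist non-isotrivial rational elliptic surfaces $S_1,\ldots,S_n$, a finite group $G$ of automorphisms of $S_1\times\ldots\times S_n$ preserving each bracket of the pencil, and a birational map
$$X\dto (S_1\times\ldots\times S_n)/G$$
identifying the pencils. Conversely, every such quotient satisfies the assumptions of the theorem.

\noindent
(ii) If $X$ is smooth then, together with its pencil, it is birational to a product of varieties of the form $S^{(m)}_T$. In particular, if the surfaces involved have only irreducible fibers, then $X$ is birational to a product of Hilbert schemes of points, and so is rational.}

\medskip

Our motivation comes from the theory of Feigin-Odesskii brackets. Extending the work of Odesskii-Wolf \cite{OW}, Hua-Polishchuk \cite{HP} and Polishchuk-Rains \cite{PR} obtained linear spaces of compatible elliptic brackets on projective spaces from anticanonical linear systems on del Pezzo surfaces. Markarian-Polishchuk \cite{MP1}, \cite{MP2} proved converse statements for Feigin-Odesskii brackets of types $(d,1)$ and $(5,2)$. A general anticanonical pencil on a del Pezzo surface becomes a rational elliptic surface after blowing up its base points. Thus, Theorem A shows that, under its assumptions, anticanonical pencils on rational surfaces are the only source of bihamiltonian structures, on any projective variety.

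The corresponding local picture is well known. Gelfand-Zakharevich \cite{GZ} showed that under mild assumptions an even-dimensional bihamiltonian manifold in general position is locally a Hilbert scheme of a germ of a surface, and Bielawski \cite{Biel} characterized transverse Hilbert schemes in similar terms. In the opposite direction, Hurtubise \cite{Hur} recovered surfaces from integrable systems of Jacobians, and Harnad-Hurtubise \cite{HH} related the multi-Hamiltonian structures of $r$-matrix systems to Hilbert schemes. In Theorem A no curves or surfaces are given in advance, and the conclusion is global. The restrictions on the surfaces come from the projectivity of $X$: over an affine curve any elliptic surface gives an example.

Theorem A leads to a bound on the number of compatible brackets that depends neither on the manifold nor on its dimension.

\medskip

\noindent
{\bf Theorem B}. {\it Let $V$ be a linear space of compatible Poisson brackets on a smooth projective variety $X$. Assume that a general pencil in $V$ satisfies the assumptions of Theorem A, and that the degeneracy divisor of a general bracket in $V$ is irreducible. Then $\dim V\le 10$. The equality is attained for $X=(\P^2)^{[n]}$, for every $n$.}

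\medskip

On a surface, every pencil with a smooth general anticanonical curve is algebraically integrable. In view of the local results one could expect that in higher dimensions the integrability assumption in Theorem A is also superfluous. This is not so.

\medskip

\noindent
{\bf Theorem C}. {\it There is a $10$-dimensional linear space of compatible Poisson brackets on $\P^2\times\P^2$, parametrized by plane cubics, such that a general pencil in it is generic and its general Liouville variety is a surface of general type. In particular, this pencil is not algebraically integrable, and is not birational to the pencil on $S^{[2]}$ induced by a pencil on a smooth projective surface $S$.}

\medskip

The proof of Theorem A has two parts. In Sec.\ \ref{surf-sec} we construct a map from a finite cover of $X$ to a product of rational elliptic surfaces. We start from the separation of the periods, which is a complex version of an observation of Brouzet \cite{Br} and Fernandes \cite{Fer} on action variables. Hodge theory then splits the Liouville tori into elliptic curves. The projectivity of $X$ is used to show that these curves form rational surfaces, and to exclude a twist of the symplectic forms by $2$-forms from the base. In Sec.\ \ref{cover-sec} we show that the induced map from $X$ to a product of Hilbert schemes is \'etale in codimension $1$, and use this to recover $X$. Theorems B and C are proved in Sec.\ \ref{app-sec}.

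We do not classify pencils that are not algebraically integrable, and we do not decide whether $S^{(m)}_T$, for $T\neq 0$ and $m\ge 2$, has a smooth model on which the pencil is regular. Isotrivial factors have to be excluded: for any abelian variety $A$ with a basis of invariant vector fields $\xi_1,\ldots,\xi_n$, the formula $\sum_i(\la_i-t)\partial_{\la_i}\we\xi_i$ defines a generic pencil on $(\P^1)^n\times A$.

\section{Preliminaries}

\subsection{Separating coordinates}\label{sep-sec}

Near a general point, a generically symplectic pencil is a product of pencils with one eigenvalue each. A factor corresponding to a simple nonconstant root $\la$ of $\pi_t^n$ has the form $(\la-t)\partial_\la\we\partial_q$ (see \cite{Tur}, \cite{GZ}). Thus, for a generic pencil there are local analytic coordinates $(\la_i,q_i)$, in which $\pi_t$ and the inverse symplectic form are
\begin{equation}\label{DN-eq}
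\pi_t=\sum_{i=1}^n(\la_i-t)\,\partial_{\la_i}\we\partial_{q_i}, \ \ \ \Om_t=\sum_{i=1}^n\frac{\varpi_i}{\la_i-t}, \ \text{ where } \varpi_i=d\la_i\we dq_i.
\end{equation}

Let $X$ be a normal projective variety with a generic pencil. We denote by $Y$ the normalization of $X$ in the field $\C(X)(\la_1,\ldots,\la_n)$, and by $\Ga\sub{\mathfrak S}_n$ the Galois group of $Y\to X$. Up to sign, $\varpi_i$ is the residue of $\Om_t$ at $t=\la_i$, and $\xi_i:=\partial_{q_i}$ is the Hamiltonian vector field of $\la_i$ with respect to $\pi_\infty$. Hence, $\varpi_i$ and $\xi_i$ are rational on $Y$, and $\Ga$ permutes them.

Set $P=(\P^1)^n$, with the coordinates $\la_i$, and let $B$ be the normalization of $P$ in the algebraic closure of $\C(P)$ in $\C(Y)$. The general fibers of $Y\dto B$ are birational to the Liouville varieties. The restrictions of the forms $dq_i$ to these fibers are well defined, being dual to the $\xi_i$. If the pencil is algebraically integrable then the generic fiber is birational to a torsor over an abelian variety ${\mathcal A}$ over $\C(B)$, and the $\xi_i$ form a basis of the Lie algebra of ${\mathcal A}$.

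We will often use the following standard fact: a rational differential form is regular along a prime divisor if its pull-back to a normal finite cover is regular over this divisor.

\subsection{Elliptic surfaces}

We refer to \cite[Ch.\ V]{BHPV} for the facts used below. Let $f:S\to C$ be a relatively minimal genus one fibration without multiple fibers. Then $K_S\simeq f^*(K_C\otimes{\mathbb L})$, where $\deg{\mathbb L}=\chi(\OO_S)$, and this degree is positive if the $j$-invariant is nonconstant. The surface is a rational elliptic surface exactly when $C=\P^1$ and $\deg{\mathbb L}=1$. In this case it has a Weierstrass equation
$$y^2=4x^3-g_2(\la)x-g_3(\la), \ \ \deg g_2\le 4, \ \deg g_3\le 6, \ \text{ with } \tau=d\la\we dx/y.$$

\begin{lemma}\label{ell-lem}
(i) A non-isotrivial rational elliptic surface has at most one non-reduced fiber.

\noindent
(ii) Let $S'\dto S$ be a dominant rational map over $\P^1$ between relatively minimal genus one fibrations without multiple fibers. If one of them is a rational elliptic surface then so is the other, and the pull-back of the form $\tau$ on $S$ is such a form on $S'$.
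\end{lemma}

\begin{proof}
(i) The Euler numbers of the singular fibers add up to $12$. A non-reduced fiber has Euler number $\ge 6$, with equality only for the type $I_0^*$. If there are two fibers of type $I_0^*$ then $j$ has no poles.

\noindent
(ii) Consider the space of rational $2$-forms $\tau$ such that for every $t\in\C$ the form $\tau/(\la-t)$ is regular outside the fiber $\la=t$. Its dimension is $\deg{\mathbb L}$, and all its elements are proportional over $\C(\la)$ to any given form that has no zeros or poles on the generic fiber. Since the map of generic fibers is \'etale, the pull-back identifies these spaces for $S$ and $S'$.
\end{proof}

\section{Construction of the elliptic surfaces}\label{surf-sec}

In this section and the next one, $X$ satisfies the assumptions of Theorem A.

\subsection{Periods of the Liouville tori}

Choose an open subset $B^\circ\sub B$, \'etale over $\A^n$, over which ${\mathcal A}$ extends to an abelian scheme trivialized to first order by the fields $\xi_i$. Let $\La$ be the local system of its first homology groups. The periods $a_i(\gamma)=\int_\gamma dq_i$ embed each fiber of $\La$ into $\C^n$ as a lattice.

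\begin{lemma}\label{period-lem}
For a local section $\gamma$ of $\La$, the function $a_i(\gamma)$ depends only on $\la_i$. The group $L_i:=a_i(\La)$ is a lattice in $\C$ with nonconstant $j$-invariant.
\end{lemma}

\begin{proof}
Over a general point we can represent $\gamma$ by a family of cycles in the open set where $\varpi_i$ is regular. The integral of the closed form $\varpi_i$ over these cycles is the closed $1$-form $\pm a_i(\gamma)d\la_i$. This gives the first assertion.

Let $\La_i\sub\La$ be the local subsystem of all $\gamma$ such that $a_j(\gamma)\equiv 0$ for $j\neq i$. Its fibers are discrete subgroups of the $i$th coordinate axis, so its rank is $\le 2$. Let $I$ be the set of $i$ for which the rank is $2$. For $i\in I$ the subsystem $\La_i$ defines an elliptic curve in ${\mathcal A}$.

Consider a very general curve in $B^\circ$ along which all $\la_j$ with $j\neq i$ are constant. By the theorem of the fixed part \cite[Sec.\ 4]{Del}, the monodromy invariants along this curve form a constant sub-Hodge structure of $\La_\Q$. Its orthogonal complement $\La'$ is spanned by the elements $g\gamma-\gamma$, where $g$ runs through the monodromy transformations. The periods $a_j$ with $j\neq i$ are constant along the curve, so they vanish on $\La'$. As the curve is very general, we get $\La'\sub(\La_i)_\Q$. Since $\La'$ is a Hodge structure of odd weight, it can be nonzero only for $i\in I$.

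It follows that the variation $\La/\sum_{i\in I}\La_i$ is constant along all the coordinate directions, i.e., it is isotrivial. By our assumption it has rank $0$. Thus, $I=\{1,\ldots,n\}$ and $\bigoplus\La_i$ has finite index in $\La$. Hence, $L_i$ is a lattice commensurable with $\La_i$. Its $j$-invariant is nonconstant, again since there is no isotrivial factor.
\end{proof}

\begin{remark}
Without the assumption on isotrivial factors, the proof shows that ${\mathcal A}$ is isogenous to the product of an isotrivial abelian variety and elliptic curves tangent to some of the $\xi_i$. Hence, if $\Ga$ is transitive, it is enough to assume in Theorem A that the general Liouville tori are not all isomorphic.
\end{remark}

By Lemma \ref{period-lem}, the kernel of $dq_i$ is tangent to an abelian subvariety of ${\mathcal A}$. The quotient is an elliptic curve over $\C(B)$, with the regular form $dq_i$ and the period lattice $L_i$. So the Weierstrass invariants $g_2(L_i)$, $g_3(L_i)$ belong to $\C(B)$, and they are algebraic over $\C(\la_i)$. Let $C_i$ be the smooth projective curve with the function field $\C(\la_i,g_2(L_i),g_3(L_i))$, and let $J_i\to C_i$ be the relatively minimal elliptic surface with these invariants. We set $dz=dx/y$.

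Choose a rational multisection of $X\dto B/\Ga$, of some degree $N$, passing through a general point of $X$. It gives $N$ points $p_1,\ldots,p_N$ on a general Liouville torus, and the formula
$$\psi_i(p)=\sum_{k=1}^N\int_{p_k}^p dq_i\in\C/L_i$$
defines a rational map $\psi_i:Y\dto J_i$. On the Liouville varieties one has $\psi_i^*dz=Ndq_i$. The construction is $\Ga$-equivariant: the surfaces $J_i$, for $i$ in one $\Ga$-orbit, are identified with each other, and $\Ga$ permutes the maps $\psi_i$.

\subsection{Rationality}

\begin{prop}\label{rat-prop}
The map $\la_i:C_i\to\P^1$ is an isomorphism, and $J_i$ is a rational elliptic surface, on which one can take $\tau_i:=N^{-1}d\la\we dz$ as the form $\tau$.
\end{prop}

\begin{proof}
Let $I$ be a $\Ga$-orbit, and let $J_I\to C$ be the corresponding surface. Denote by $g$ the genus of $C$, and by $k$ the degree of $\la:C\to\P^1$. The space
$$W=H^0(J_I,K_{J_I}\otimes\la^*\OO(\infty))\simeq H^0(C,K_C\otimes{\mathbb L}\otimes\la^*\OO(\infty))$$
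has dimension $g-1+\deg{\mathbb L}+k$, where $\deg{\mathbb L}\ge 1$. An element of $W$ has the form $\tau=u\,d\la\we dz$ with $u\in\C(C)$. Consider the $\Ga$-invariant rational form
\begin{equation}\label{sigma-eq}
\si_t(\tau)=\sum_{i\in I}\psi_i^*\Bigl(\frac{\tau}{\la-t}\Bigr),
\end{equation}
which we view as a form on $X$. The maps $\psi_i$ are defined in codimension $1$ on $Y$, and $\tau/(\la-t)$ has poles only over $t$. Hence, along any given prime divisor of $X$, the form $\si_t(\tau)$ is regular for all but finitely many $t$.

Let $u_i=\psi_i^*u$. In the coordinates \eqref{DN-eq}, the form $\psi_i^*dz-Ndq_i$ is a linear combination of the $d\la_j$. Therefore,
$$\lan\pi_t,\si_t(\tau)\ran=N\sum_{i\in I}u_i.$$
This function does not depend on $t$, so it is regular along every divisor of $X$, and thus constant. But $u_i$ is an algebraic function of $\la_i$, and the $\la_i$ are independent. It follows that $u$ is constant. Thus, $\dim W\le 1$, which forces $g=0$ and $\deg{\mathbb L}=k=1$. In this case $\dim W=1$, so $W$ is spanned by $d\la\we dz$.
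\end{proof}

\subsection{Bivectors tangent to the Liouville varieties}

So far we know that $\psi_i^*\tau_i$ and $\varpi_i$ agree up to a combination of the forms $d\la_i\we d\la_j$. To remove this ambiguity we use the following lemma.

\begin{lemma}\label{vert-lem}
Let $\rho$ be a bivector, regular on the smooth locus of $X$, whose pull-back to $Y$ has the form $\sum_{i<j}c_{ij}\,\xi_i\we\xi_j$. Then $\rho=0$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Fubini-Study form of a projective embedding of $X$, and let $A\to X$ be a smooth projective model of a general Liouville variety. The form $dq_i$ on $A$ is the pull-back under a map $A\to\C/L_i$, and the degree of the fibers of this map does not depend on a general $A$. Hence,
\begin{equation}\label{L2-eq}
\int_A\sqrt{-1}\,dq_i\we\overline{dq_i}\we\omega^{n-1}=\operatorname{const}\cdot\area(\C/L_i).
\end{equation}

Let $X'\sub X$ be the set of smooth points at which the foliation by Liouville varieties is regular. Its complement has codimension $\ge 2$. A point of $X'$ has a neighborhood $\D^n\times\D^n$, in which the leaves are the polydiscs $\D^n\times\{b\}$. The forms $dq_i$ are holomorphic on a general such polydisc, since a meromorphic map from a manifold to an abelian variety is holomorphic. By \eqref{L2-eq} and the mean value inequality, the squares of their norms at the points of a smaller neighborhood are bounded by a constant times $\area(\C/L_i)$. Since $c_{ij}=\lan\rho,dq_i\we dq_j\ran$, locally on $X'$ we get
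$$|c_{ij}|^2\le\operatorname{const}\cdot\area(\C/L_i)\area(\C/L_j).$$

For a lattice $L$ set $\Delta(L)=g_2(L)^3-27g_3(L)^2$ and $h(L)=|\Delta(L)|\area(\C/L)^6$. The function $h$ depends only on the $j$-invariant. Since $\Delta$ is a cusp form, $h$ is bounded and tends to $0$ as $j\to\infty$. The rational functions $F_{ij}=c_{ij}^{12}\Delta(L_i)\Delta(L_j)$ on $Y$ satisfy, locally over $X'$, the inequality
$$|F_{ij}|\le\operatorname{const}\cdot h(L_i)h(L_j).$$
Thus, they have no poles, and so they are constant. The nonconstant function $j(L_i)$ has a pole along some divisor of $Y$. Approaching a general point of this divisor, we see that $F_{ij}=0$.
\end{proof}

\begin{prop}\label{map-prop}
One has $\psi_i^*\tau_i=\varpi_i$. Thus, the map
$$\Psi=(\psi_1,\ldots,\psi_n):Y\dto J:=J_1\times\ldots\times J_n$$
is dominant and compatible with the pencils. It induces \'etale maps from the general Liouville tori to the fibers of $J\to P$.
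\end{prop}

\begin{proof}
Write $\psi_i^*\tau_i=\varpi_i+\sum_{j\neq i}\mu_{ij}\,d\la_i\we d\la_j$, and let $\si_t$ be the sum of the forms \eqref{sigma-eq} over all the orbits, taken for the forms $\tau_i$. Let us view $\pi_t$ as a map from the cotangent bundle to the tangent bundle. By \eqref{DN-eq},
$$\rho_t:=({\textstyle\bigwedge}^2\pi_t)(\si_t)-\pi_t=\sum_{i\neq j}\mu_{ij}(\la_j-t)\,\xi_i\we\xi_j.$$
Along any given divisor of $X$ this bivector is regular for almost all $t$. Being linear in $t$, it is regular for all $t$. Lemma \ref{vert-lem} gives $\mu_{ij}(\la_j-t)=\mu_{ji}(\la_i-t)$ for all $t$, so $\mu_{ij}=0$. The remaining assertions follow from the definition of $\psi_i$.
\end{proof}

\section{Recovering the variety}\label{cover-sec}

\subsection{Divisors}

By Lemma \ref{ell-lem}(i), we can choose a singular value $c_i\in\P^1$ of the fibration $J_i\to\P^1$, such that all the fibers over $\P^1\setminus\{c_i\}$ are reduced. Let us call a prime divisor of $Y$ {\it vertical} if it does not dominate $P$.

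\begin{lemma}\label{div-lem}
(i) For every prime divisor $R\sub Y$ one of the following holds.
\begin{enumerate}
\item[(a)] Both $\Psi$ and $Y\to X$ are \'etale at the generic point of $R$.
\item[(b)] For some $i\neq j$ in one $\Ga$-orbit, the map from $Y$ to the blow up of $J$ along the diagonal $\{s_i=s_j\}$ is \'etale at the generic point of $R$ and sends $R$ to the exceptional divisor. The inertia group of $R$ in $\Ga$ is generated by the transposition $(ij)$.
\end{enumerate}

\noindent
(ii) A vertical divisor $R$ dominates a prime divisor $Z\sub P$. It has multiplicity $1$ in the pull-back of $Z$, unless $Z=\{\la_i=c_i\}$ for some $i$.

\noindent
(iii) Every prime divisor $Z\sub P$ is dominated by a vertical divisor of $Y$.
\end{lemma}

\begin{proof}
(i) Let $H=\prod_I J_I^{[|I|]}$, where $I$ runs through the $\Ga$-orbits. The map $\Psi$ induces a rational map $\Phi:X\dto H$, which is defined at the generic point $\eta$ of the image of $R$. For general $t$, the subschemes corresponding to $\Phi(\eta)$ do not meet the fibers $\la=t$. On the open subset of such subschemes the forms $\tau_i/(\la-t)$ induce a regular $2$-form (see \cite{Beau}). By Proposition \ref{map-prop}, its pull-back under $\Phi$ is $\Om_t$. Thus, $\Om_t$ is regular at $\eta$. It is also nondegenerate at $\eta$, since its inverse $\pi_t$ is regular. It follows that $\Phi$ is \'etale at $\eta$.

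In particular, $\Phi(\eta)$ is the generic point of a divisor in $H$. Outside codimension $2$, the normalization of $H$ in $\C(J)$ is the blow up of $J$ along the diagonals. It is \'etale over the locus of reduced subschemes, and its inertia groups along the exceptional divisors are generated by transpositions. Since $Y$ is a component of the normalized pull-back of this cover, the assertion follows.

\noindent
(ii) In case (a) this follows from the flatness of $J\to P$ and the choice of $c_i$. In case (b) we have $Z=\{\la_i=\la_j\}$, and $\la_i-\la_j$ vanishes to order $1$ on the exceptional divisor.

\noindent
(iii) The line bundle $\OO_P(Z)$ is globally generated and nontrivial, so there is a nonconstant function on $P$ with poles only along $Z$. Its pull-back has a pole along some divisor of $Y$, which dominates $Z$ by (ii).
\end{proof}

\subsection{The base of the integrable system}

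Note that Lemma \ref{div-lem} does not immediately show that $B\to P$ is unramified, since a divisor of $B$ might not be dominated by a divisor of $Y$. We argue as follows instead.

\begin{lemma}\label{base-lem}
One has $B=P$.
\end{lemma}

\begin{proof}
Let $x_i$ be an affine coordinate on $\P^1\setminus\{c_i\}$, and extend the derivations $\partial_i=\partial/\partial x_i$ to $\C(B)$. It is enough to show that every $u\in\C(B)$ integral over $\C[x_1,\ldots,x_n]$ is a polynomial. Let $M$ be the polar divisor of $u$ on $Y$. We claim that
\begin{equation}\label{bounded-eq}
x_i^l\,\partial_i^ku\in H^0(Y,\OO(M)) \ \text{ for } 0\le l\le k.
\end{equation}
Indeed, functions from $\C(B)$ can have poles only along vertical divisors. By Lemma \ref{div-lem}(ii), such a divisor $R$ dominates a divisor of $B$. If it lies over $\A^n$ then $B\to P$ is \'etale along this divisor, so $u$ and all its derivatives are regular along $R$. If it lies over $\{x_j=\infty\}$ then near a general point $u$ is a Laurent series in a root of $x_j^{-1}$, with coefficients depending on the other variables. The operator $x_i^l\partial_i^k$ does not increase the order of the pole of such a series, whether or not $i=j$. This proves the claim.

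If $\partial_i^ku\neq 0$ then the functions \eqref{bounded-eq} span a space of dimension $k+1$. Since $Y$ is projective, we get $\partial_i^ku=0$ for large $k$ and all $i$.
\end{proof}

\subsection{Proof of Theorem A}

Let $U_i\sub\P^1$ be the complement of the singular values of $J_i$, and let $J_i^\circ\sub J_i$ be its preimage. Set $U=\prod U_i$ and $J^\circ=\prod J_i^\circ$, and let $Y^\circ$ be the normalization of $J^\circ$ in $\C(Y)$.

\begin{lemma}\label{etale-lem}
The map $Y^\circ\to J^\circ$ is \'etale, and the fibers of $Y^\circ\to U$ are connected.
\end{lemma}

\begin{proof}
By Proposition \ref{map-prop} and Lemma \ref{base-lem}, both assertions hold over a dense open subset of $U$. By the purity of the branch locus, it remains to show that there is no ramification over the preimage $J_Z\sub J^\circ$ of a prime divisor $Z\sub U$.

By Lemma \ref{div-lem}, some divisor $R\sub Y$ dominates $Z$ with multiplicity $1$. Take a general small disc $\D\sub Y$ transversal to $R$. It projects isomorphically onto a disc transversal to $Z$, and $\Psi|_\D$ is a holomorphic section of $J^\circ$ over it. Over the punctured disc $\D^*$ our covering is unramified and connected. The fundamental group of $J^\circ|_{\D^*}$ is $\Z^{2n+1}$, so the covering is abelian there. The boundary of $\Psi(\D)$ is a small loop around $J_Z$, and it lifts to a closed loop, namely, to the boundary of $\D$. Hence, it acts trivially on all the sheets.
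\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Let $\Pi_i=\pi_1(J_i^\circ)$. The covering $Y^\circ$ corresponds to a subgroup of finite index $\Theta\sub\prod\Pi_i$, which surjects onto $\prod\pi_1(U_i)$ by Lemma \ref{etale-lem}. The subgroups $\Theta_i:=\Theta\cap\Pi_i$ are normal in $\Theta$. Let $S_i^\circ\to J_i^\circ$ be the finite \'etale covering corresponding to $\Theta_i$.

Let $R\sub Y$ be a divisor lying over $\{\la_i=c\}$, where $c\notin U_i$. It is of type (a), so it is generically \'etale over the product of a component of the fiber of $J_i$ with the other surfaces. Hence, there is a small disc transversal to $R$, along which the maps $\psi_j$ with $j\neq i$ are constant. This shows that
\begin{equation}\label{loop-eq}
\text{a small loop around $R$ belongs to $\Theta_i$.}
\end{equation}
By Lemma \ref{div-lem}(iii), such a divisor exists for every $c\notin U_i$. If the fiber over $c$ is reduced then this loop projects to a simple loop around $c$. Now the image of $\Theta_i$ in $\pi_1(U_i)$ is a normal subgroup, and it contains simple loops around all the punctures, except possibly $c_i$. Therefore, it is the whole group. In other words, $S_i^\circ\to U_i$ has connected fibers, which are curves of genus one. Let $S_i\to\P^1$ be the relatively minimal model.

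We claim that $S_i$ has no multiple fibers. If the fiber of $J_i$ over $c$ is reduced then the disc considered above gives a local section of $J_i$, which lifts to $S_i$ by \eqref{loop-eq}. If it is not reduced then the local monodromy at $c$ is not unipotent, while the monodromy around a multiple fiber is always unipotent. This proves the claim. By Lemma \ref{ell-lem}(ii), $S_i$ is a rational elliptic surface. We equip it with the pull-back of $\tau_i$.

The covering $\prod S_i^\circ\to Y^\circ$ corresponds to the normal subgroup $\prod\Theta_i\sub\Theta$. The group $\Ga$ acts on $Y^\circ$ compatibly with the permutations of the factors of $J^\circ$, so it preserves this subgroup. Hence, every element of $\Ga$ lifts to $\prod S_i^\circ$. All the lifts form a finite group $G$, whose field of invariants is $\C(X)$. An element of $G$ covers a permutation $g$ of the factors of $J^\circ$, so it is given by a collection of isomorphisms of coverings $S_i^\circ\to S_{g(i)}^\circ$. These extend to the relatively minimal models and preserve $\la$ and $\tau$. By Proposition \ref{map-prop}, the birational map $X\dto(\prod S_i)/G$ identifies the pencils.

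Conversely, a $G$-invariant pencil on $\prod S_i$ descends to the quotient. An element of $G$ permutes the functions $\la_i$ and the vector fields $\xi_i$. If it fixes all $\la_i$ then it acts on the Liouville tori by translations. So the Liouville tori of the quotient are isogenous to products of fibers of the surfaces $S_i$.

\noindent
(ii) By (i), $X$ is unirational, so it is simply connected \cite{Serre}. By purity, $G$ is generated by the inertia groups over the divisors of $X$. The extension $\C(Y)\sub\C(\prod S_i)$ is unramified along every divisor of $Y$. Indeed, for the divisors over the complement of $U$ this follows from \eqref{loop-eq}, while the other divisors have centers in $Y^\circ$.

Hence, by Lemma \ref{div-lem}(i), a nontrivial inertia group is generated by an involution $g$, which covers a transposition $(ij)$. It fixes pointwise the center of the corresponding valuation, which is a component of the preimage of the diagonal $\{s_i=s_j\}$. It follows that $g$ acts trivially on the factors other than $S_i$ and $S_j$, and exchanges these two factors by means of an isomorphism $S_i\to S_j$ and its inverse.

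Consider the graph on a $\Ga$-orbit $I$, whose edges are these involutions. It is connected. Using a spanning tree, we identify all the surfaces $S_i$, $i\in I$, with one surface $S$, so that $G$ contains all the permutations of these factors. Every other involution $g$ is the product of a transposition with a transformation $(a,a^{-1})$ of two factors, where $a$ is an automorphism of the covering $S^\circ\to J_I^\circ$. Such an automorphism has finite order and preserves $\la$ and $\tau$, so it is a translation by a torsion section. Let $T_I$ be the group generated by these translations. Then $G=\prod_I\bigl((T_I)_0^{|I|}\rtimes{\mathfrak S}_{|I|}\bigr)$, as required.
\end{proof}

\begin{remark}
Suppose that all the groups $T_I$ are trivial. The argument of Lemma \ref{div-lem}(i), applied to the birational map from $X$ to the product of Hilbert schemes, shows that this map is an open embedding outside codimension $2$. Thus, $X$ is a birational contraction of this product. For $n=1$ this is the passage from a rational elliptic surface to a weak del Pezzo surface.
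\end{remark}

\section{Application to linear spaces of compatible brackets}\label{app-sec}

\subsection{The bound on the dimension}

\begin{proof}[Proof of Theorem B]
By Theorem A, $X$ is unirational, so it has no nonzero regular $1$-forms or $2$-forms. For a generically symplectic $v\in V$, let $\Om_v$ be the inverse form and $D_v$ the degeneracy divisor. If $D_v$ is reduced then $\Om_v$ has a logarithmic pole along it, and we denote by $\alpha_v$ its residue.

Consider a general pencil in $V$. As we have seen in the proof of Lemma \ref{div-lem}, a given divisor of $X$ is contained in $D_t$ only for finitely many $t$. Thus, for general $t$, the irreducible divisor $D_t$ is reduced and is dominated by $F_t\times S_2\times\ldots\times S_n$, where $F_t$ is the fiber of $S_1$ over $t$. The pull-back of $\alpha_t$ is the residue of $\tau/(\la-t)$ on $F_t$. Hence, a resolution of $D_t$ has irregularity $1$, the form $\alpha_t$ is regular on it, and its period lattice $L_t$ contains the period lattice of $F_t$. By Lemma \ref{ell-lem}(ii), the curves $\C/L_t$ form a rational elliptic surface, and $g_2(L_t)$, $g_3(L_t)$ are polynomials in $t$ of degrees $\le 4$ and $\le 6$.

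Let $V^\circ\sub V$ be a dense Zariski open subset, over which the divisors $D_v$ are reduced and irreducible and admit a simultaneous resolution, and the forms $\alpha_v$ are regular and nonzero. The functions $g_2(v):=g_2(L_v)$ and $g_3(v):=g_3(L_v)$ are holomorphic on $V^\circ$. By what we proved about their restrictions to general lines, they are polynomials on $V$ of degrees $\le 4$ and $\le 6$.

Fix $v_0\in V^\circ$. The condition that $g_2(v_0-tw)$ and $g_3(v_0-tw)$ do not depend on $t$ amounts to $4+6$ homogeneous equations on $w\in V$. If $\dim V>10$ then they have a solution $w\neq 0$. Along the pencil $\pi_t=v_0-tw$ the lattice $L_t$ is constant, so the periods of $\alpha_t$ are locally constant. We will show that this is impossible.

\noindent
{\bf Case 1: $D_t$ does not depend on $t$.} Then $\alpha_t=\alpha_0$, so the form $\Om_t-\Om_0$ is regular on $X$. Hence, it is zero, which contradicts $w\neq 0$.

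\noindent
{\bf Case 2: $D_t$ moves.} Let ${\mathcal D}\to\P^1$ be a smooth projective model of the family $(D_t)$, equipped with a generically finite morphism to $X$. The classes of $\alpha_t$ form a flat global section of type $(1,0)$. By the theorem of the fixed part, the forms $\alpha_t$ are the restrictions of a regular $1$-form $\beta$ on ${\mathcal D}$. Near a general point of $X$, the sheets of ${\mathcal D}$ correspond to the nonconstant roots $\la_1,\ldots,\la_r$ of $\pi_t^n$. These roots are simple, since $D_t$ is reduced. By the splitting recalled in Sec.\ \ref{sep-sec}, the pencil is locally a product of the pencils $(\la_i-t)\partial_{\la_i}\we\partial_{q_i}$ and of a pencil with constant eigenvalues. On the $i$th sheet we have $\beta\equiv dq_i$ modulo $d\la_i$. Hence, the trace of $\beta$ is a nonzero regular $1$-form on $X$, which is a contradiction.

Finally, $H^0(\P^2,K^{-1})$ gives a $10$-dimensional space of compatible brackets on $(\P^2)^{[n]}$ by \cite{Bott}. A general pencil in it is birational to the pencil on the Hilbert scheme of a general rational elliptic surface. The degeneracy divisor of a general bracket consists of the subschemes meeting a smooth cubic, so it is irreducible.
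\end{proof}

\subsection{Ten compatible brackets on $\P^2\times\P^2$}

Let $\P^2=\P(\C^3)\sub\P^5=\P(S^2\C^3)$ be the Veronese surface. By \cite[Ex.\ 4.6]{HP} (see also \cite[Sec.\ 3]{NP}), there is an $\operatorname{SL}_3$-equivariant linear map $f\mapsto\Pi_f$ from the space of cubic forms to the space of bivectors on $\P^5$, whose image consists of Poisson brackets. If the cubic $E_f=\{f=0\}$ is smooth then $\Pi_f$ is the Feigin-Odesskii bracket of the elliptic normal sextic $E_f\sub\P^5$.

We need the following part of the description of the symplectic leaves of this bracket (see \cite[Sec.\ 1.4]{CKS}). The secant variety $\Sec(E_f)$ is a union of leaves of dimension $\le 2$. For a line bundle of degree $3$ on $E_f$, the union of the planes spanned by the divisors of its sections is the closure of a $4$-dimensional leaf.

For the line bundle $\OO_{\P^2}(1)|_{E_f}$ these planes are the planes $\P(S^2\ell)$, where $\ell\sub\C^3$ is a $2$-dimensional subspace (which we also view as a line in $\P^2$). Their union $\Sigma$ does not depend on $f$. It is the image of the map
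$$X:=\P^2\times\P^2\to\P^5, \ \ (x,y)\mapsto x\cdot y,$$
which is an \'etale double cover of the smooth locus of $\Sigma$ away from the diagonal. Thus, all the brackets $\Pi_f$ are tangent to $\Sigma$ and lift to the complement of the diagonal. Since the diagonal has codimension $2$, they extend to compatible Poisson brackets $\pi_f$ on $X$. For a smooth cubic $f$, the bracket $\pi_f$ is generically symplectic and degenerates over $\Sec(E_f)$. The map $f\mapsto\pi_f$ is nonzero and equivariant, hence injective.

\begin{proof}[Proof of Theorem C]
Let $E_t=\{f-tg=0\}$ be a general pencil of cubics, and let $\ell$ be a line not containing its base points. For $a\in\ell$, the cubic of the pencil passing through $a$ meets $\ell$ at two more points. They are the zeros of the quadratic form
$$r_a(b)=\frac{f(a)g(b)-g(a)f(b)}{a\we b}.$$
Viewed as a linear form on $S^2\ell$, the form $r_a$ defines the chord joining these two points in $\P^5$. The map $a^2\mapsto r_a$ is a linear isomorphism $S^2\ell\to S^2\ell^*$, since its matrix is the B\'ezout matrix of $f|_\ell$ and $g|_\ell$. Hence, these chords are the tangent lines to a smooth conic in $\P(S^2\ell)$. A general point $z\in\P(S^2\ell)$ lies on two of them, $r_{a_1}=0$ and $r_{a_2}=0$, and a general pair $a_1,a_2\in\ell$ arises in this way. The eigenvalues of our pencil at $z$ are $\la_k=f(a_k)/g(a_k)$, $k=1,2$. In particular, the pencil is generic.

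We see that the general level set $\{\la_1=t_1,\ \la_2=t_2\}$ in $\Sigma$ is birational to the abelian surface $E_{t_1}\times E_{t_2}$ of pairs $(a_1,a_2)$. The corresponding level set $A$ in $X$ is its double cover, obtained by extracting the square root of the discriminant of $z\in S^2\ell$. This discriminant is proportional to the resultant of $r_{a_1}$ and $r_{a_2}$.

Let $p$ be a base point of the pencil of cubics. Consider a pair $(a_1,a_2)$, with $a_k\neq p$, spanning a general line through $p$. The map $(a_1,a_2)\mapsto\ell$ is \'etale at this pair. For a nearby line $\ell$, each of the forms $r_{a_1}$, $r_{a_2}$ has one zero close to $p$. Since $E_{t_1}$ and $E_{t_2}$ are transversal at $p$, the difference of these zeros vanishes to order $1$ along the curve $\{\ell\ni p\}$. The same is then true for the resultant. Thus, $A$ is irreducible, and its branch curve has a component dominating both $E_{t_1}$ and $E_{t_2}$.

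If a normal finite cover of an abelian surface is not of general type, then its branch curve is invariant under translations by a nonzero abelian subvariety (see \cite[Thm.\ 13]{Kaw}). For very general $(t_1,t_2)$ the two elliptic curves are not isogenous, so this is impossible in our case. Hence, $A$ is of general type for very general, and therefore for general, $(t_1,t_2)$.

On the other hand, for a generic pencil on a smooth projective surface $S$, a Liouville variety is a moving component $C$ of an anticanonical divisor. Thus, $(K_S+C)\cdot C\le 0$, and $C$ has genus $\le 1$. The Liouville varieties of $S^{[2]}$ are birational to products of two such curves, so they are not of general type.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, {\it Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.
\bibitem{Beau} A.~Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.
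\bibitem{Biel} R.~Bielawski, {\it Transverse Hilbert schemes, bi-Hamiltonian systems, and hyperk\"ahler geometry}, arXiv:2001.05669.
\bibitem{Bott} F.~Bottacin, {\it Poisson structures on Hilbert schemes of points of a surface and integrable systems}, Manuscripta Math. 97 (1998), 517--527.
\bibitem{Br} R.~Brouzet, {\it Syst\`emes bihamiltoniens et compl\`ete int\'egrabilit\'e en dimension 4}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 895--898.
\bibitem{CKS} A.~Chirvasitu, R.~Kanda, S.~P.~Smith, {\it The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin-Odesskii and Polishchuk}, arXiv:2210.13042.
\bibitem{Del} P.~Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IHES 40 (1971), 5--57.
\bibitem{Fer} R.~L.~Fernandes, {\it Completely integrable bi-Hamiltonian systems}, J. Dynam. Differential Equations 6 (1994), 53--69.
\bibitem{GZ} I.~M.~Gelfand, I.~Zakharevich, {\it On the local geometry of a bihamiltonian structure}, in {\it The Gelfand Mathematical Seminars, 1990--1992}, 51--112, Birkh\"auser, Boston, 1993.
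\bibitem{HH} J.~Harnad, J.~C.~Hurtubise, {\it Multi-Hamiltonian structures for $r$-matrix systems}, arXiv:math-ph/0211076.
\bibitem{HP} Z.~Hua, A.~Polishchuk, {\it Elliptic bihamiltonian structures from relative shifted Poisson structures}, J. Topology 16 (2023), 1389--1422.
\bibitem{Hur} J.~C.~Hurtubise, {\it Integrable systems and algebraic surfaces}, Duke Math. J. 83 (1996), 19--50.
\bibitem{Kaw} Y.~Kawamata, {\it Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.
\bibitem{MP1} N.~Markarian, A.~Polishchuk, {\it Compatible Feigin-Odesskii Poisson brackets}, arXiv:2207.07770.
\bibitem{MP2} N.~Markarian, A.~Polishchuk, {\it Compatible Poisson brackets associated with elliptic curves in $G(2,5)$}, arXiv:2310.18759.
\bibitem{NP} V.~Nordstrom, A.~Polishchuk, {\it Ten compatible Poisson brackets on $\P^5$}, SIGMA 19 (2023), 059.
\bibitem{OW} A.~Odesskii, T.~Wolf, {\it Compatible quadratic Poisson brackets related to a family of elliptic curves}, J. Geom. Phys. 63 (2013), 107--117.
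\bibitem{OS} K.~Oguiso, T.~Shioda, {\it The Mordell-Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli 40 (1991), 83--99.
\bibitem{PR} A.~Polishchuk, E.~Rains, {\it Exceptional pairs on del Pezzo surfaces and spaces of compatible Feigin-Odesskii brackets}, arXiv:2407.19307.
\bibitem{Serre} J.-P.~Serre, {\it On the fundamental group of a unirational variety}, J. London Math. Soc. 34 (1959), 481--484.
\bibitem{Tur} F.-J.~Turiel, {\it Classification locale d'un couple de formes symplectiques Poisson-compatibles}, C. R. Acad. Sci. Paris S\'er. I 308 (1989), 575--578.
\end{thebibliography}
\end{document}
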